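# Two Functions of Correlated Bits Admit No Single-Letter Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two encoders separately compress correlated strings of uniform bits. We prove that their rate–distortion region, under a joint distortion measure with four reconstruction letters, has no single-letter characterization with bounded auxiliary alphabets. The same holds for the trade-off between rate, Hamming distortion and the mutual information $I(f(\mathbf X);g(\mathbf Y))$ of the two encodings. For each problem we find a sharp threshold at which memoryless test channels cease to be optimal. Both thresholds are governed by parity functions, whose optimal degree changes infinitely often as the correlation tends to one.

## 1. Introduction and Main Results

Throughout, $X$ and $Y$ are uniform on $\{-1,1\}$ with $\rho:=\mathbb E[XY]\in(0,1)$, and $(\mathbf X,\mathbf Y)$ consists of $n$ independent copies of this pair. Logarithms are natural, $h$ is the binary entropy function, and $\varphi(s):=\log2-h(\frac{1-s}2)$.

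Pichler, Piantanida and Matz [18] proved that $I(f(\mathbf X);g(\mathbf Y))\le\varphi(\rho)$ when $f$ and $g$ output one bit each. The stronger conjecture of Courtade and Kumar [6] has since been proved [5, 14, 16]. For one output bit, a single coordinate thus determines the answer. We consider two problems in which the number of output bits is proportional to $n$.

The first is *distributed lossy source coding* [4, 22], with a joint distortion measure as in [13, 23]. Fix $d\colon\{-1,1\}^2\times\{0,1\}^2\to\mathbb R$. Functions $f(\mathbf X)$ and $g(\mathbf Y)$ take at most $e^{nR_1}$ and $e^{nR_2}$ values. From them, a decoder computes $(\hat U_i,\hat V_i)\in\{0,1\}^2$ with
$$\frac1n\sum_{i=1}^n\mathbb E\,d(X_i,Y_i,\hat U_i,\hat V_i)\le D .$$
Let $\mathcal D(\rho,d)$ be the closure of the set of triples $(R_1,R_2,D)$ attained for some $n$. Adding a constant to $d$ only translates this region, so negative values of $d$ are harmless.

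The second concerns *mutual information* directly. Let $\mathcal M(\rho)$ be the closure of the set of triples
$$(R,s,\mu)=\frac1n\Big(H(f(\mathbf X))+H(g(\mathbf Y)),\ \tfrac12\mathbb E[f(\mathbf X)\cdot\mathbf X+g(\mathbf Y)\cdot\mathbf Y],\ I(f(\mathbf X);g(\mathbf Y))\Big)$$
over all $n$ and all $f,g\colon\{-1,1\}^n\to\{-1,1\}^n$. This is the biclustering problem of [19] (see also [10, 26]), with the average Hamming distortion $\frac{1-s}2$ recorded as well.

The classical goal for such regions is a single-letter characterization [11]. We allow any finite formula built from:

- finitely many auxiliary random variables on alphabets of fixed finite size, jointly distributed with a fixed number of copies of the source;
- polynomial equations and inequalities in their probabilities and entropies, the parameters $(\rho,d)$, and the coordinates of the region;
- logical connectives, and quantifiers over auxiliaries and real numbers.

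This includes Markov constraints, unions, intersections, closures, convex hulls and min–max expressions.

**Theorem 1.** *Neither the family $\mathcal D(\rho,d)$ nor the family $\mathcal M(\rho)$ has a single-letter characterization.*

In particular, for every $\ell$, the $\ell$-letter Berger–Tung inner bound is strictly suboptimal for some $\rho$ and $d$.

The Berger–Tung bound is tight for two Gaussian sources under squared error [25] and under logarithmic loss [7]. In other cases it is beaten by algebraic codes [12, 13], or by schemes that exploit nearly common components [21, 24]. Wagner and Anantharam [23] remarked that the general problem may have no classical single-letter solution. Those examples, however, exclude only particular formulas. Agarwal [2] excluded a class of formulas for channels with memory. Some restriction on the auxiliaries is natural: with unbounded alphabets and alternating quantifiers, Li [15] can express the capacity regions of very general networks. Theorem 1 excludes every bounded formula, already for the binary symmetric source.

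We derive it from two sharp thresholds. Let $\lambda(\rho,s)$ be the infimum of those $\lambda$ for which
$$\mu\le\varphi(\rho s^2)+\lambda\,\big(R-2\varphi(s)\big)\quad\text{whenever }(R,s,\mu)\in\mathcal M(\rho).\tag{1}$$
Here $(R,\mu)=(2\varphi(s),\varphi(\rho s^2))$ is the point given by binary symmetric test channels.

**Proposition 1.** *For $\frac45\le\rho<1$,*
$$\lim_{s\downarrow0}\lambda(\rho,s)=K(\rho):=\max_{k\in\mathbb N}\,(k-1)\rho^k .$$

For the second threshold, put $r:=\sqrt\rho$. Let $Z$ be a uniform sign, given which $X$ and $Y$ are independent with mean $rZ$. For $\eta\in(0,\frac12)$ and $\beta,N\ge0$, define
$$\psi(t):=\tfrac12\big[h(t(1+r))+h(t(1-r))-h(2t)\big],\qquad m:=\frac r{1-\eta(1-\rho)}\in(r,1),$$
$$a:=\psi'(\eta)-\tfrac\beta2(1-2\eta),\qquad J:=2\psi(\eta)-2a\eta+\tfrac\beta4(1-2\eta)^2,$$
and
$$\begin{aligned}d_N(x,y,u,v):={}&-\mathbb E\big[\log(1+m(u-v)Z)\,\big|\,X=x,Y=y\big]-a(u+v)\\&+\tfrac{\beta}{1-\rho}\mathbf 1\{x=1,\,y=-1,\,u=v=0\}+N\big(u\mathbf 1\{x=-1\}+v\mathbf 1\{y=1\}\big).\end{aligned}\tag{2}$$
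The output $u=1$ claims that $x=1$, the output $v=1$ claims that $y=-1$, and a false claim costs $N$. Let
$$L:=\sup_{N\ge0}\ \inf\{R_1+R_2+D:(R_1,R_2,D)\in\mathcal D(\rho,d_N)\}.$$

**Proposition 2.** *There is $\rho_0<1$ such that the following holds for $\rho\in(\rho_0,1)$, with*
$$B(\rho):=\min_{k\in\mathbb N}\frac{1+\rho^k}{k\rho^{k-1}}.$$
*If $\beta\le B(\rho)$, then $L=J$ for every $\eta\in(0,\frac12)$. If $\beta>B(\rho)$, then $L<J$ for all sufficiently small $\eta$.*

Shirani and Pradhan [21] identified a conflict between efficient quantization, which needs long dependencies, and preservation of correlation, which needs short ones. The two propositions quantify this conflict exactly.

## 2. Proof of Theorem 1

Call a subset of $\mathbb R^j$ *definable* if it is described by a first-order formula over $(\mathbb R,+,\cdot,<,\exp)$ with real constants. A function is definable if its graph is. A distribution on a fixed finite alphabet is a finite tuple of reals, and entropy is a definable function of that tuple. A single-letter characterization therefore makes a region definable jointly in its parameters and coordinates.

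We use Wilkie's theorem [27]: *every definable subset of $\mathbb R$ is a finite union of points and intervals.* (Semialgebraic definability has been considered for entropy regions in [9].) Differentiability is a first-order property. Hence the set of points at which a definable function of one variable fails to be differentiable cannot be countably infinite.

Suppose $\mathcal M$ is definable. Infima and limits preserve definability, so $K$ is definable on $[\frac45,1)$ by Proposition 1. But $K(\rho)=(k-1)\rho^k$ on $[\frac{k-2}{k-1},\frac{k-1}k]$, and the derivative jumps at each point $\frac{k-1}k$. This is a contradiction.

Suppose $\mathcal D$ is definable. Then $L$ and $J$ are definable functions of $(\rho,\eta,\beta)$. By Proposition 2, $B(\rho)$ is the largest $\beta$ for which $L=J$ for all $\eta$. So $B$ is definable on $(\rho_0,1)$.

Write $b_k:=(1+\rho^k)/(k\rho^{k-1})$. Then
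$$b_{k+1}-b_k=\frac{p_k(\rho)}{k(k+1)\rho^k},\qquad p_k(\rho):=k-(k+1)\rho-\rho^{k+1}.$$
Each $p_k$ has exactly one root $\rho_k$ in $(0,1)$, and it is simple. Since $p_{k+1}-p_k\ge1-\rho$, these roots increase strictly to $1$. Thus $B=b_k$ on $[\rho_{k-1},\rho_k]$ for $k\ge2$, and $B$ fails to be differentiable exactly at the points $\rho_k$, $k\ge1$. This is again a contradiction. ∎

## 3. Proof of Proposition 1

We begin with three tools, which are also used in Section 4.

Order the coordinates uniformly at random, independently of everything else, and let $E_i$ be the set of coordinates preceding $i$. Write $\chi_{\mathcal S}(\mathbf x):=\prod_{j\in\mathcal S}x_j$. In a sum $\sum_{\mathcal S}$ attached to coordinate $i$, the set $\mathcal S$ ranges over the subsets of $\{1,\dots,n\}\setminus\{i\}$, and
$$k:=|\mathcal S|+1 .$$
The number $|\mathcal S\setminus E_i|$ is uniform on $\{0,\dots,k-1\}$. Related averages of entropies over random subsets appear in [20].

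**Lemma 1.** *Let $T_1,\dots,T_n$ be independent with law $P$ on a finite set, and let $\mathcal F_i$ be generated by $(E_i,\mathbf T_{E_i})$. Let $q_1,\dots,q_n$ be distributions determined by a finite random variable $M$, with $q_i(T_i)>0$ almost surely. Then the* deficit
$$\Delta:=I(\mathbf T;M)-\sum_i\mathbb E\log\frac{q_i(T_i)}{P(T_i)}$$
*satisfies*
$$\Delta=\sum_i\mathbb E\,\mathrm{KL}(P_{T_i|M,\mathcal F_i}\|q_i)\ \ge\ \sum_i\mathbb E\,\mathrm{KL}\big(P\,\|\,\mathbb E[q_i|\mathcal F_i]\big).\tag{3}$$
*If $P$ is uniform on $\{-1,1\}$, then every bounded random variable $F$ defined on the original space satisfies*
$$\mathbb E\big(\mathbb E[F|\mathcal F_i]\big)^2=\sum_{\mathcal S}\frac{\mathbb E[F\chi_{\mathcal S}(\mathbf T)]^2}{k}.\tag{4}$$

*Proof.* The equality in (3) is the chain rule, averaged over orders. The inequality is joint convexity of relative entropy, since $T_i$ is independent of $\mathcal F_i$. Parseval's identity and $\mathbb P(\mathcal S\subseteq E_i)=1/k$ give (4). ∎

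The second tool is the Berger–Tung coding theorem, in the following standard form (see the proof of [8, Theorem 12.1]).

**(BT)** *For any finite Markov chain $U-X-Y-V$, there are functions $f_n(\mathbf X)\in\mathcal U^n$ and $g_n(\mathbf Y)\in\mathcal V^n$ with these properties. The joint type of $(\mathbf X,\mathbf Y,f_n,g_n)$ converges in probability to the law of $(X,Y,U,V)$. The normalized entropies of $f_n$, $g_n$ and $(f_n,g_n)$ converge to $I(X;U)$, $I(Y;V)$ and $I(XY;UV)$. Separate encoders can convey $(f_n,g_n)$ with vanishing error probability at a sum rate tending to $I(XY;UV)$.*

We apply (BT) to blocks of $k$ source letters, using perturbed test channels. (Perturbations along an orthogonal basis are used for Gaussian networks in [1].) Let $W(u|x)$ and $W'(v|y)$ be test channels, and let $Q$ be the resulting law of $(X,Y,U,V)$. For strings $\mathbf U,\mathbf V$, define three deficits:

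- $\Delta_1$, with $\mathbf T=\mathbf X$, $M=\mathbf U$ and $q_i=Q(\cdot|U_i)$;
- $\Delta_2$, with $\mathbf T=\mathbf Y$, $M=\mathbf V$ and $q_i=Q(\cdot|V_i)$;
- $\Delta_{12}$, with $\mathbf T=(\mathbf X,\mathbf Y)$, $M=(\mathbf U,\mathbf V)$ and $q_i=Q(\cdot|U_i,V_i)$.

**Lemma 2.** *Suppose $\mathbb E_Q[\alpha(U)|X]=\sigma X$ and $\mathbb E_Q[\alpha'(V)|Y]=\sigma Y$. For $k\ge2$ and small $t$, generate $\mathbf U$ from $k$ letters of $X$ through*
$$\prod_{j=1}^kW(u_j|x_j)\cdot\Big(1+t\Big(\prod_j\alpha(u_j)-\sigma^k\prod_jx_j\Big)\Big).$$
*Generate $\mathbf V$ in the same way from $W'$ and $\alpha'$, independently given the source. Then each $(X_i,Y_i,U_i,V_i)$ has density*
$$1+t^2(\rho\sigma^2)^{k-1}(\alpha(u)-\sigma x)(\alpha'(v)-\sigma y)\tag{5}$$
*with respect to $Q$, and*
$$\Delta_1,\Delta_2\le\tfrac12t^2\sigma^{2k}+O(t^3),\qquad\Delta_{12}\le t^2\sigma^{2k}(1+\rho^k)+O(t^3).\tag{6}$$

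*Proof.* Write the perturbing factors as $1+tH_1$ and $1+tH_2$. Each $H_j$ has conditional mean zero given its input, so both channels are valid. The joint density with respect to $Q^{\otimes k}$ is $\zeta=(1+tH_1)(1+tH_2)$.

Under $Q$, the variables $\alpha(U)$, $\sigma X$, $\alpha'(V)$, $\sigma Y$ have mean zero. Each of the first two has covariance $\rho\sigma^2$ with each of the last two. Averaging $\zeta$ over $k-1$ coordinates therefore gives (5).

With expectations under $Q^{\otimes k}$,
$$\Delta_{12}=\mathbb E\Big[\zeta\log\frac{\zeta}{\mathbb E[\zeta|\mathbf U,\mathbf V]}\Big]=\frac{t^2}2\,\mathbb E\operatorname{Var}(H_1+H_2|\mathbf U,\mathbf V)+O(t^3).$$
The expected variance is at most $\sigma^{2k}\mathbb E(\prod_jX_j+\prod_jY_j)^2=2\sigma^{2k}(1+\rho^k)$. The bounds on $\Delta_1$ and $\Delta_2$ follow in the same way. ∎

We now take $W(u|x)=W'(u|x)=\frac12(1+sux)$ and put $c:=\rho s^2$. Then
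$$\frac{Q(x,y|u,v)}{P(x,y)}=\frac{(1+sux)(1+svy)}{1+cuv}.$$
Let $\mathbf U-\mathbf X-\mathbf Y-\mathbf V$ be a Markov chain with $\mathbb E[\mathbf U\cdot\mathbf X+\mathbf V\cdot\mathbf Y]=2ns$. The Markov property gives
$$I(\mathbf U;\mathbf V)=I(\mathbf X;\mathbf U)+I(\mathbf Y;\mathbf V)-I(\mathbf{XY};\mathbf{UV}).$$
Since $\log(1+sw)=\varphi(s)+(w-s)\operatorname{artanh}s$ for $w=\pm1$, we obtain
$$\Delta_1+\Delta_2=I(\mathbf X;\mathbf U)+I(\mathbf Y;\mathbf V)-2n\varphi(s)=:\delta,\tag{7}$$
$$I(\mathbf U;\mathbf V)-n\varphi(c)=\delta-\Delta_{12}+\operatorname{artanh}(c)\sum_i(\mathbb E[U_iV_i]-c).\tag{8}$$

**Upper bound.** Let $\mathbf U=f(\mathbf X)$ and $\mathbf V=g(\mathbf Y)$, and let $s>0$ be small. In this part, implied constants depend only on $\rho$. Write
$$U_i=F_i+X_i(s+A_i),\qquad V_i=G_i+Y_i(s+A_i'),$$
where $F_i,A_i$ are functions of $\mathbf X$, $G_i,A'_i$ are functions of $\mathbf Y$, and none depends on coordinate $i$. Hats denote Fourier coefficients, with the argument $\mathcal S$ suppressed. As $\sum_i\mathbb E[A_i+A_i']=0$,
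$$\sum_i(\mathbb E[U_iV_i]-c)=\sum_{i,\mathcal S}\big(\rho^{k-1}\hat F_i\hat G_i+\rho^k\hat A_i\hat A'_i\big).\tag{9}$$

Put $e_i:=\mathbb E[X_i|\mathbf U,\mathcal F_i]-sU_i$. By (3) and Pinsker's inequality, $\sum_i\mathbb Ee_i^2\le2\Delta_1$. Moreover,
$$\mathbb E[e_i|\mathcal F_i]=-s\,\mathbb E[F_i|\mathcal F_i],\qquad\mathbb E[U_ie_i|\mathcal F_i]=\mathbb E[A_i|\mathcal F_i].$$
Jensen's inequality and (4), applied to both encoders, yield
$$s^2\sum_{i,\mathcal S}\frac{\hat F_i^2+\hat G_i^2}{2k}\le\delta,\qquad\sum_{i,\mathcal S}\frac{\hat A_i^2+\hat A_i'^2}{2k}\le\delta.\tag{10}$$
The sequence $k\rho^{k-1}$ is bounded. By (9) and (10), the last term of (8) is therefore
$$s^2\sum_{i,\mathcal S}\rho^k\hat F_i\hat G_i+O(s^2)\delta.\tag{11}$$

Next apply (3) to $\Delta_{12}$, so that $\mathcal F_i$ now reveals both sources on $E_i$. Write $\mathbb E[q_i|\mathcal F_i]=P\cdot(1+w_i)$. The function $w_i(x,y)$ is uniformly $O(s)$ and has $P$-mean zero. Thus
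$$\mathrm{KL}(P\|P(1+w_i))\ge(\tfrac12-O(s))\,\mathbb E_Pw_i^2 .$$
Put $\bar F_i:=\mathbb E[F_i|\mathcal F_i]$ and $\bar G_i:=\mathbb E[G_i|\mathcal F_i]$. Since $u/(1+cuv)=(u-cv)/(1-c^2)$, the odd part of $w_i$ under $(x,y)\mapsto(-x,-y)$ is
$$\frac{s}{1-c^2}\big[x(\bar F_i-c\bar G_i)+y(\bar G_i-c\bar F_i)\big].$$
The odd and even parts are orthogonal under $P$. Also $\mathbb E[\bar F_i\bar G_i]=\sum_{\mathcal S}\rho^{k-1}\hat F_i\hat G_i/k$. Using (10) to bound the errors, we get
$$\Delta_{12}\ge s^2\sum_{i,\mathcal S}\frac{\hat F_i^2+\hat G_i^2+2\rho^k\hat F_i\hat G_i}{2k}-O(s)\delta.\tag{12}$$

For $\rho\ge\frac45$ we have $K=K(\rho)\ge4\rho^5>1$. Combining (10) and (12),
$$(K-1)\delta+\Delta_{12}+O(s)\delta\ \ge\ s^2\sum_{i,\mathcal S}\frac{K|\hat F_i\hat G_i|+\rho^k\hat F_i\hat G_i}{k}\ \ge\ s^2\sum_{i,\mathcal S}\rho^k\hat F_i\hat G_i .$$
With (8) and (11), this proves
$$I(\mathbf U;\mathbf V)-n\varphi(c)\le(K+O(s))\,\delta .$$
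By (7) and passage to the closure, $\lambda(\rho,s)\le K+O(s)$.

**Lower bound.** Let $1\le\lambda<K$, and choose $k\ge2$ with $K=(k-1)\rho^k$. Apply Lemma 2 with $\alpha(u)=u$, $\alpha'(v)=v$ and $\sigma=s$. By (5),
$$\mathbb E[U_iX_i]=\mathbb E[V_iY_i]=s,\qquad\mathbb E[U_iV_i]-c=t^2c^{k-1}(1-s^2)^2 .$$
By (6), (8) and $\operatorname{artanh}c\ge c$,
$$I(\mathbf U;\mathbf V)-k\varphi(c)-\lambda\delta\ \ge\ t^2s^{2k}\big[k\rho^k(1-s^2)^2-\rho^k-\lambda\big]-O(t^3).$$
For every sufficiently small $s$, this is positive for small $t>0$. Then (BT) gives a point of $\mathcal M(\rho)$ violating (1). As $\delta\ge0$, that point also violates (1) for all smaller $\lambda$. Hence $\liminf_{s\downarrow0}\lambda(\rho,s)\ge K$. ∎

## 4. Proof of Proposition 2

Taking $k=\lceil1/\log(1/\rho)\rceil$ in the definition of $B=B(\rho)$ shows that
$$B\le(e+1)\log(1/\rho).$$
On the other hand, $h(\frac{1-r}2)/\log(1/\rho)\to\infty$ as $\rho\to1$. We can thus choose $\rho_0$ so that, for $\rho>\rho_0$,
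$$B<1\qquad\text{and}\qquad h\big(\tfrac{1-r}2\big)\ge\tfrac{1+e}2B.\tag{13}$$
Let $k_0$ attain the minimum defining $B$. Then $1/k_0\le B$, and in particular $k_0\ge2$.

If $U\in\{0,1\}$ is generated from $X$ with $\mathbb P(U=1|X)=t(1+X)$, then $I(X;U|Z)=\psi(t)$. Differentiation gives
$$\psi'(0)=h\big(\tfrac{1-r}2\big),\qquad\psi''(t)=\frac12\sum_{j\ge2}t^{j-2}\big(2^j-(1+r)^j-(1-r)^j\big)\ge1-\rho.\tag{14}$$

**Achievability.** Take $W(1|x)=\eta(1+x)$ and $W'(1|y)=\eta(1-y)$, so that no false claims occur. Bayes' rule gives
$$1+m(u-v)z=\frac{Q(u|z)Q(v|z)}{Q(u,v)} .$$
On the support of $Q$, let $\Gamma:=\log\frac{Q(x,y|u,v)}{P(x,y)}+d_N$. The terms $\log Q(u,v)$ cancel, leaving
$$\Gamma=\mathbb E\Big[\log\frac{W(u|x)W'(v|y)}{Q(u|Z)Q(v|Z)}\,\Big|\,x,y\Big]-a(u+v)+\tfrac{\beta}{1-\rho}\mathbf 1\{x=1,\,y=-1,\,u=v=0\}.$$
Hence $I(XY;UV)+\mathbb Ed_N=\mathbb E_Q\Gamma=J$, and (BT) gives $L\le J$.

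Now let $\beta>B$. Apply Lemma 2 with $k=k_0$, $\alpha(u)=u-\eta$, $\alpha'(v)=\eta-v$ and $\sigma=\eta$. The density (5) changes neither the law of $(X,Y,U)$ nor that of $(X,Y,V)$. It therefore affects only the last term of $\Gamma$, whose mean decreases by $\beta t^2\eta^{2k}\rho^{k-1}(1-2\eta)^2$. By (6),
$$I(\mathbf{XY};\mathbf{UV})+\sum_i\mathbb Ed_N-kJ\le t^2\eta^{2k}\big[1+\rho^k-\beta k\rho^{k-1}(1-2\eta)^2\big]+O(t^3).$$
For every sufficiently small $\eta$, this is negative for small $t>0$. The left side does not depend on $N$, so (BT) gives $L<J$.

**Converse.** Let $\beta\le B$ and fix a code of any length $n$. Write $M_1=f(\mathbf X)$, $M_2=g(\mathbf Y)$ and $M=(M_1,M_2)$. Adjoin the string $\mathbf Z$, and put
$$\varepsilon_i:=\mathbb P(\hat U_i=1,X_i=-1)+\mathbb P(\hat V_i=1,Y_i=1).$$
We write $o_i$ for any quantity bounded in absolute value by $\omega(\varepsilon_i)$, where $\omega$ is a bounded function depending only on $(\rho,\eta,\beta)$, with $\omega(\varepsilon)\to\omega(0)=0$ as $\varepsilon\to0$.

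The converse rests on two lemmas, proved at the end of the section. The first places the decoder's claims about $\mathbf X$ inside a set of claims that depends on $\mathbf X$ alone.

**Lemma 3.** *For each $i$, there are $\{0,1\}$-valued functions $\tilde U_i$ of $\mathbf X$ and $\bar U_i$ of $(M_1,\mathbf Z)$ such that $\tilde U_i=0$ whenever $X_i=-1$, and*
$$\mathbb P(\hat U_i>\tilde U_i)+\mathbb P(\tilde U_i>\bar U_i)+\mathbb P(\bar U_i=1,X_i=-1)=o_i .$$

**Lemma 4.** *There are $\theta\in(0,1)$ and $0<\gamma\le eB$ such that*
$$\frac{B\rho^{k-1}}{1+\rho^k}\le\gamma\theta^{k-1}\le\frac1k\qquad\text{for all }k\in\mathbb N .$$

By symmetry, Lemma 3 also provides $\tilde V_i$ and $\bar V_i$. Write
$$\tilde U_i=(1+X_i)(\eta+F_i),\qquad\tilde V_i=(1-Y_i)(\eta+G_i),$$
where $F_i(\mathbf X)$ and $G_i(\mathbf Y)$ do not depend on coordinate $i$. Both $\eta+F_i$ and $\eta+G_i$ take values in $\{0,\frac12\}$. Put
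$$\kappa_i:=\mathbb E|\tilde U_i-\hat U_i|+\mathbb E|\tilde V_i-\hat V_i| .$$

Following Wagner and Anantharam [23], we use conditional independence given $\mathbf Z$ to split the sum rate:
$$n(R_1+R_2)\ge H(M)=I(\mathbf Z;M)+I(\mathbf X;M_1|\mathbf Z)+I(\mathbf Y;M_2|\mathbf Z).\tag{15}$$

*The conditional terms.* Let $\mathcal G_i$ be generated by $(\mathbf Z,E_i,\mathbf X_{E_i})$. The chain rule gives
$$I(\mathbf X;M_1|\mathbf Z)=\sum_iI(X_i;M_1|\mathcal G_i)\ge\sum_iI(X_i;\bar U_i|\mathcal G_i).$$
By Lemma 3, $\bar U_i$ differs from $U_i^\circ:=\max(\bar U_i,\tilde U_i)\mathbf 1\{X_i=1\}$ with probability $o_i$. By Fano's inequality, substituting $U_i^\circ$ changes the $i$th term by $o_i$.

Put $t_i:=\eta+\mathbb E[F_i|\mathcal G_i]$, which is independent of $Z_i$. Given $\mathcal G_i$, the channel from $X_i$ to $U_i^\circ$ sends $-1$ to $0$, and sends $1$ to $1$ with probability at least $2t_i$. Randomly changing outputs $1$ to $0$ lowers this probability to exactly $2t_i$. Data processing therefore gives $I(X_i;U_i^\circ|\mathcal G_i)\ge\mathbb E\psi(t_i)$. Furthermore,
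$$\mathbb E(t_i-\eta)^2=\sum_{\mathcal S}\hat F_i^2\,\mathbb E\rho^{|\mathcal S\setminus E_i|}=\sum_{\mathcal S}\frac{1-\rho^k}{k(1-\rho)}\hat F_i^2 .$$
Taylor's theorem and (14) now yield
$$I(\mathbf X;M_1|\mathbf Z)\ge\sum_i\Big[\psi(\eta)+\psi'(\eta)\mathbb EF_i+\sum_{\mathcal S}\frac{1-\rho^k}{2k}\hat F_i^2-o_i\Big].\tag{16}$$
The same bound holds for $I(\mathbf Y;M_2|\mathbf Z)$, with $G_i$ in place of $F_i$.

*The term $I(\mathbf Z;M)$.* Apply Lemma 1 with $\mathbf T=\mathbf Z$ and $q_i(z)=\frac12(1+m(\hat U_i-\hat V_i)z)$. Since $-\frac12\log(1-w^2)\ge w^2/2$ and $m^2\ge\rho$,
$$I(\mathbf Z;M)\ge\sum_i\Big[\mathbb E\log\big(1+m(\hat U_i-\hat V_i)Z_i\big)+\frac\rho2\,\mathbb E\big(\mathbb E[\hat U_i-\hat V_i|\mathcal F_i]\big)^2\Big].\tag{17}$$

Define
$$\mathsf T_i\Xi:=\sum_{\mathcal S}\theta^{|\mathcal S|/2}\,\mathbb E[\Xi\chi_{\mathcal S}(\mathbf Z)]\,\chi_{\mathcal S}(\mathbf Z).$$
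This is conditional expectation given $(Z_j)_{j\ne i}$, followed by the noise operator with parameter $\sqrt\theta$. Hence $\mathsf T_i$ is an $L^1$ contraction, and $|\mathsf T_i(\tilde U_i-\tilde V_i)|\le\frac12$. Note that $(p-w)^2\ge p^2-|w|$ when $|p|\le\frac12$. By (4) and Lemma 4, it follows that
$$\begin{aligned}\mathbb E\big(\mathbb E[\hat U_i-\hat V_i|\mathcal F_i]\big)^2&\ge\gamma\,\mathbb E\big(\mathsf T_i(\hat U_i-\hat V_i)\big)^2\\&\ge\gamma\,\mathbb E\big(\mathsf T_i(\tilde U_i-\tilde V_i)\big)^2-\gamma\kappa_i\\&=\gamma\sum_{\mathcal S}(\theta\rho)^{k-1}(\hat F_i-\hat G_i)^2-\gamma\kappa_i.\end{aligned}\tag{18}$$

*The distortion.* Since $Z_i-(X_i,Y_i)-M$ is a Markov chain, the mean of the first term of (2) cancels the logarithmic term in (17). Lemma 3 gives
$$\mathbb E[\hat U_i+\hat V_i]=2\eta+\mathbb E[F_i+G_i]-\kappa_i+o_i.\tag{19}$$
Outside an event of probability $o_i$, $\tilde U_i=\tilde V_i=0$ implies $\hat U_i=\hat V_i=0$. Therefore
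$$\mathbb P(X_i=1,Y_i=-1,\hat U_i=\hat V_i=0)\ge\tfrac{1-\rho}4\,\mathbb E\big[(1-2\eta-2F_i)(1-2\eta-2G_i)\big]-o_i.\tag{20}$$

*Summation.* Combine (2) and (15)–(20). The terms linear in $\mathbb E[F_i+G_i]$ cancel by the choice of $a$. We obtain
$$n(R_1+R_2+D)\ge\sum_i\Big[J+\big(a-\tfrac\gamma2\big)\kappa_i+\sum_{\mathcal S}\Phi_{i,\mathcal S}+N\varepsilon_i-o_i\Big],$$
where
$$\Phi_{i,\mathcal S}:=\frac{1-\rho^k}{2k}(\hat F_i^2+\hat G_i^2)+\frac{\gamma\theta^{k-1}\rho^k}2(\hat F_i-\hat G_i)^2+\beta\rho^{k-1}\hat F_i\hat G_i .$$
As in [18], we separate the Fourier products by sign. If $\hat F_i\hat G_i\ge0$, then clearly $\Phi_{i,\mathcal S}\ge0$. Otherwise, Lemma 4 gives
$$\Phi_{i,\mathcal S}\ge|\hat F_i\hat G_i|\,\big[\gamma\theta^{k-1}(1+\rho^k)-\beta\rho^{k-1}\big]\ge0 .$$
By (13) and (14), we also have $a-\frac\gamma2\ge h(\frac{1-r}2)-\frac{1+e}2B\ge0$. Every code thus satisfies
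$$R_1+R_2+D\ge J-\sup_{\varepsilon\in[0,2]}\big(\omega(\varepsilon)-N\varepsilon\big).$$
The supremum does not depend on the code, and it tends to zero as $N\to\infty$. Hence $L\ge J$. It remains to prove the two lemmas.

*Proof of Lemma 3.* Given $\mathbf X$, the pairs $(Y_j,Z_j)$ are independent, and each has one of two laws with full support. We claim that there is $C=C(\rho)\ge1$ such that, for all sets $\mathcal A,\mathcal B$,
$$\mathbb P(\mathbf Y\in\mathcal A,\mathbf Z\in\mathcal B\,|\,\mathbf X)\ge\big(\mathbb P(\mathbf Y\in\mathcal A|\mathbf X)\,\mathbb P(\mathbf Z\in\mathcal B|\mathbf X)\big)^C.\tag{21}$$
This is a form of reverse hypercontractivity [17]. We include the coupling proof (cf. [3]).

Let $\Pi$ be a full-support law on $\{-1,1\}^2$ with marginals $\Pi_1,\Pi_2$. For a suitable $C$, any two laws $\nu_1,\nu_2$ on $\{-1,1\}$ have a coupling $\nu$ with
$$\mathrm{KL}(\nu\|\Pi)\le C\big(\mathrm{KL}(\nu_1\|\Pi_1)+\mathrm{KL}(\nu_2\|\Pi_2)\big).$$
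Near $(\Pi_1,\Pi_2)$, take $\nu=\Pi+(\nu_1-\Pi_1)\otimes\Pi_2+\Pi_1\otimes(\nu_2-\Pi_2)$, and use $\mathrm{KL}\le\chi^2$ and Pinsker's inequality. Elsewhere, the left side is bounded and the right side is bounded away from zero.

Coupling conditional laws one coordinate at a time extends this inequality to product spaces with the same $C$, by the chain rule. Apply it to the marginals conditioned on $\mathcal A$ and on $\mathcal B$. The resulting coupling is supported on $\mathcal A\times\mathcal B$, so its relative entropy is at least $-\log\mathbb P(\mathcal A\times\mathcal B|\mathbf X)$. This proves (21).

Let $\pi_i:=\mathbb P(X_i=-1|M_1,\mathbf Z)$. By conditional independence, this also equals $\mathbb P(X_i=-1|M,\mathbf Z)$. Hence $\mathbb E[\hat U_i\pi_i]\le\varepsilon_i$. Set $\bar U_i:=\mathbf 1\{\pi_i\le\sqrt{\varepsilon_i}\}$. Then
$$\mathbb P(\hat U_i>\bar U_i)\le\sqrt{\varepsilon_i},\qquad\mathbb P(\bar U_i=1,X_i=-1)\le\sqrt{\varepsilon_i}.$$
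With $\tau:=\varepsilon_i^{1/(4C)}$, set
$$\tilde U_i:=\mathbf 1\{X_i=1,\ \mathbb P(\hat U_i=1|\mathbf X)>\tau\}.$$
Then $\mathbb P(\hat U_i>\tilde U_i)\le\tau+\varepsilon_i$.

Given $\mathbf X$, the variable $\hat U_i$ depends only on $\mathbf Y$, and $\bar U_i$ depends only on $\mathbf Z$. So (21) gives
$$\mathbb P(\hat U_i=1|\mathbf X)\,\mathbb P(\bar U_i=0|\mathbf X)\le\mathbb P(\hat U_i>\bar U_i|\mathbf X)^{1/C}.$$
If $\varepsilon_i=0$, this forces $\mathbb P(\tilde U_i>\bar U_i)=0$. Otherwise, Jensen's inequality yields $\mathbb P(\tilde U_i>\bar U_i)\le\varepsilon_i^{1/(2C)}/\tau=\tau$. ∎

*Proof of Lemma 4.* The sequence
$$c_k:=\log\frac{B\rho^{k-1}}{1+\rho^k}=\log\frac B\rho-\log(1+\rho^{-k})$$
is concave, and $l_k:=-\log k$ is convex. We have $c_k\le l_k$, with equality at $k_0\ge2$. These facts imply
$$\max\{c_{k_0+1}-c_{k_0},\ l_{k_0}-l_{k_0-1}\}\le\min\{c_{k_0}-c_{k_0-1},\ l_{k_0+1}-l_{k_0}\}.$$
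Choose $\log\theta$ between the two sides. The line through $(k_0,l_{k_0})$ with slope $\log\theta$ lies between $c_k$ and $l_k$ at every positive integer. This is the required inequality, with $\gamma=\theta^{1-k_0}/k_0$. Finally, $1-1/k_0\le\theta<1$, so $\gamma\le e/k_0\le eB$. ∎

## 5. Discussion

Both thresholds come from the same trade-off. Suppose an encoder lets its output at one position depend on the parity of $k-1$ other positions. Its cost in rate is discounted by $1/k$, because $k$ positions share a single interaction. The correlation it creates with the other encoder is discounted by $\rho^{k-1}$. Lemma 1 shows that no code of any length pays less, and Lemma 2 attains that cost in the low-rate limit. The best $k$ is an unbounded integer, which no fixed finite formula can follow as $\rho\to1$.

The proof of Theorem 1 works in every o-minimal expansion of the real exponential field. Enlarging the permitted formulas by functions definable in such a structure therefore does not help.

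Theorem 1 concerns formulas valid for all $\rho$ and makes no claim about one fixed correlation. It also leaves two narrower questions unsettled for the binary symmetric source. One is source coding with separate Hamming distortions, since the measure (2) depends on both source letters. The other is biclustering without the fidelity coordinate $s$.
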